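\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\epsilon\varepsilon

\title{A short proof for graphs without a rainbow path of length 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babi\'nski and Grzesik determined asymptotically how many edges each of $k$ graphs on the same $n$ vertices must have in order to force a path whose three edges come from three different graphs. We give a short and elementary proof of their theorem. It needs no removal lemma and no numerical estimates, and it distinguishes the values of $k$ only by parity. It also determines the threshold up to an additive error of $2n$, for all $n$ and $k$.
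\end{abstract}

\section{Introduction}\label{sec:intro}

The Tur\'an problem asks how many edges an $n$-vertex graph can have if it contains no copy of a given graph $F$. When $F$ is a path, the answer is linear in $n$. Its asymptotics were found by Erd\H os and Gallai \cite{EG59} and its exact value by Faudree and Schelp \cite{FS75}.

In the rainbow variant considered here, we are given graphs $G_1,\ldots,G_k$ with the same vertex set, and we say that the edges of $G_i$ have color $i$. A pair of vertices may carry several colors. A copy of $F$ is \emph{rainbow} if its edges can be taken from pairwise different graphs $G_i$. The aim is to make the smallest of the $k$ graphs as large as possible without creating such a copy.

For a triangle and three colors this problem was solved by Aharoni, DeVos, de la Maza, Montejano and \v S\'amal \cite{ADMMS20}, and for trees it was studied by Im, Kim, Lee and Seo \cite{IKLS}. One may also maximize the sum of the numbers of edges, as in Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV04}, or their product. Frankl, Gy\H ori, He, Lv, Salia, Tompkins, Varga and Zhu \cite{FGHLSTVZ24} solved the product problem asymptotically for the path with 3 edges and $k\in\{3,4\}$. Antoniuk, Grzesik, Prorok and Ruci\'nski \cite{AGPR26} recently treated the sum problem for paths with 3 and 4 edges.

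The original problem for the path with 3 edges was settled asymptotically, for every $k$, by Babi\'nski and Grzesik \cite{BG24}. We give a new proof of their theorem, in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $n$ and $k$ be positive integers and let
\[ f(k)=\begin{cases}\lceil \frac k2\rceil^{-2} & \text{for } k\le 6,\\[2pt] \frac1{2k-1} & \text{for } k\ge 7.\end{cases}\]
If graphs $G_1,\ldots,G_k$ on the same $n$ vertices have more than $f(k)\frac{n^2}2+2n$ edges each, then they contain a rainbow path with 3 edges. On the other hand, there are $k$ graphs on the same $n$ vertices that have at least $f(k)\frac{n^2}2-2n$ edges each and contain no such path.
\end{theorem}

In particular, for every $\epsilon>0$, every $n>4/\epsilon$ and every $k\ge1$, having $(f(k)+\epsilon)\frac{n^2}2$ edges in each color forces a rainbow path with 3 edges, and the constant $f(k)$ is optimal. This is the statement of \cite[Theorem~1]{BG24}.

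For $k=1,\ldots,7$ the values of $\lceil k/2\rceil^2$ are $1,1,4,4,9,9,16$, and for $k\geq 8$ we have $k^2/4\ge 2k$. Therefore
\begin{equation}\label{eq:f}
\frac1{f(k)}=\min\left\{\left\lceil \tfrac k2\right\rceil^2,\ 2k-1\right\}\qquad\text{for every } k\ge1,
\end{equation}
and this is the only form of $f$ that we use.

As in \cite{BG24}, we reduce the upper bound to an inequality about weights. Unlike there, we do not require the weights to sum to $1$.

\begin{definition}
A \emph{clustered graph for $k$ colors} is given by nonnegative real weights $x$, $a_i$ for $i\in[k]$, and $b_{ij}=b_{ji}$ for distinct $i,j\in[k]$. We write $b_i=\sum_{j\ne i}b_{ij}$. The \emph{total weight} and the \emph{density} of color $i$ are, respectively,
\[ N=x+\sum_i a_i+\sum_{i<j}b_{ij}\qquad\text{and}\qquad d_i=a_i^2+2a_i(x+b_i)+\sum_{j\ne i}b_{ij}^2.\]
\end{definition}

\begin{theorem}\label{thm:weight}
Every clustered graph for $k\ge1$ colors has a color $i$ with $d_i\le f(k)N^2$.
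\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:weight}]
Suppose that $G_1,\ldots,G_k$ contain no rainbow path with 3 edges. As long as $G_i$ has a vertex of degree $1$ or $2$, delete the edges of $G_i$ at this vertex. Each vertex is treated at most once, so at most $2n$ edges of $G_i$ are lost. In the remaining graph $H_i$ every nonzero degree is at least $3$.

Let $S(v)$ be the set of colors $i$ for which $v$ is not isolated in $H_i$. Partition the vertices into the sets
\[A_i=\{v: S(v)=\{i\}\},\qquad B_{ij}=\{v:S(v)=\{i,j\}\}\quad(i\ne j),\]
and the set $X$ of all other vertices. The sizes $a_i=|A_i|$, $b_{ij}=|B_{ij}|$ and $x=|X|$ define a clustered graph with $N=n$.

Let $uv$ be an edge of $H_i$. Suppose that there are distinct colors $j\in S(u)\setminus\{i\}$ and $\ell\in S(v)\setminus\{i\}$. Then $u$ has a neighbor $u'\ne v$ in $H_j$, and $v$ has a neighbor $v'\notin\{u,u'\}$ in $H_\ell$, so $u'uvv'$ is a rainbow path, a contradiction. Hence either one of the sets $S(u)\setminus\{i\}$ and $S(v)\setminus\{i\}$ is empty, or both are the same singleton. In other words, every edge of $H_i$ lies inside $A_i$, joins $A_i$ to $X\cup\bigcup_{j\neq i}B_{ij}$, or lies inside one of the sets $B_{ij}$. Thus $2e(H_i)\le d_i$ for every $i$, and Theorem~\ref{thm:weight} gives a color $i$ with $e(G_i)\le f(k)\frac{n^2}2+2n$.

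The second statement follows from \eqref{eq:f} and the two constructions of \cite{BG24}, which we recall.
\begin{itemize}
\item Let $m=\lceil k/2\rceil$ and $q=\lfloor n/m\rfloor$. Take $m$ disjoint sets of $q$ vertices, and let $G_i$ be the clique on the set number $\lceil i/2\rceil$. Every connected subgraph uses at most two colors, and $2e(G_i)=q^2-q\ge n^2/m^2-3n$.
\item Write $n=(2k-1)q+r$ with integers $q\geq 0$ and $0\le r<2k-1$. Take disjoint sets $A_1,\ldots,A_k$ of size $q$, and let $X$ be the set of the other $n-kq$ vertices. Let $G_i$ consist of all pairs inside $A_i$ and all pairs between $A_i$ and $X$. Every edge has an end incident to only one color, so it is not the middle edge of a rainbow path with 3 edges. Moreover,
\[2e(G_i)=q(q-1)+2q(n-kq)=\frac{n^2-r^2}{2k-1}-q\ge\frac{n^2}{2k-1}-n.\qedhere\]
\end{itemize}
\end{proof}

The partition used above appears in both \cite{BG24} and \cite{FGHLSTVZ24}. In \cite{BG24} it is obtained from the colored removal lemma, while the idea of disregarding the colors in which a vertex has small degree is used in \cite{FGHLSTVZ24}.

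The main simplification is in the proof of Theorem~\ref{thm:weight}. The argument in \cite{BG24} perturbs the weights of an optimal clustered graph and considers separately $k=3$, $5$, $7$, $8$ and $k\ge9$, with many subcases that end in one-variable inequalities involving square roots. We replace it by two averaging arguments. The first shares each weight $b_{ij}$ equally between its two colors and uses convexity. The second sums the densities of all colors except one, which is chosen using the parity of $k$.

Section~\ref{sec:general} contains two simple observations from \cite{BG24}, with proofs. In Section~\ref{sec:even} we prove Theorem~\ref{thm:weight} for even $k$, and in Section~\ref{sec:odd} for odd $k$.

\section{General claims}\label{sec:general}

Call a clustered graph \emph{heavy} if $d_i>1$ for every color $i$. The densities are homogeneous of degree $2$ in the weights, so a counterexample to Theorem~\ref{thm:weight} can be rescaled to satisfy $f(k)N^2=1$. By \eqref{eq:f}, it is therefore enough to show that there is no heavy clustered graph with
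\begin{equation}\label{eq:counter}
N\le\left\lceil \tfrac k2\right\rceil\qquad\text{and}\qquad N^2\le 2k-1.
\end{equation}

For a color $i$ and for a pair of distinct colors $i,j$ we write
\[c_i=a_i+b_i+x\qquad\text{and}\qquad p_{ij}=a_i+a_j+b_{ij}.\]
Thus $c_i$ is the weight available to color $i$, and $p_{ij}$ is the weight available only to the colors $i$ and $j$.

\begin{claim}\label{cla:basic}
For every color $i$ we have $d_i\le(a_i+b_i)^2+2a_ix\le c_i^2$. In particular, $c_i>1$ in a heavy clustered graph.
\end{claim}

\begin{proof}
The first inequality follows from $\sum_{j\neq i}b_{ij}^2\le b_i^2$, and the second from expanding $c_i^2$.
\end{proof}

\begin{claim}\label{cla:delete}
Given a heavy clustered graph for $k\ge3$ colors and two distinct colors $g,h$, there is a heavy clustered graph for $k-2$ colors with total weight $N-p_{gh}$ and the same value of $x$.
\end{claim}

\begin{proof}
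Discard the colors $g,h$ and the weights $a_g$, $a_h$, $b_{gh}$. For every other color $i$, move the weight $\beta_i=b_{ig}+b_{ih}$ to $a_i$. The total weight becomes $N-p_{gh}$, and $d_i$ increases by
\[2b_{ig}b_{ih}+2\beta_i(x+b_i-\beta_i)\ge0.\qedhere\]
\end{proof}

\section{An even number of colors}\label{sec:even}

The following claim holds regardless of the parity of $k$.

\begin{claim}\label{cla:share}
A heavy clustered graph with $N^2\le 2k-1$ satisfies $N>\frac k2+x$.
\end{claim}

\begin{proof}
The $k$ numbers $a_i+\frac12b_i$ sum to $N-x$. Let $s$ be the smallest of them, attained at color $i$, so that $N\ge ks+x$. Since $a_i+b_i=2s-a_i$, Claim~\ref{cla:basic} gives
\[1<d_i\le(2s-a_i)^2+2a_ix.\]
For fixed $s$ and $x$, the right-hand side is a convex function of $a_i\in[0,s]$. It is therefore at most the larger of its values at the endpoints, which are $4s^2$ and $s^2+2sx$. The latter satisfies
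\[s^2+2sx\le s^2+2s(N-ks)=2sN-(2k-1)s^2\le\frac{N^2}{2k-1}\le1.\]
Hence $4s^2>1$, and so $N\ge ks+x>\frac k2+x$.
\end{proof}

By Claim~\ref{cla:share}, a heavy clustered graph satisfying \eqref{eq:counter} has
\begin{equation}\label{eq:x}
0\le x<\left\lceil\tfrac k2\right\rceil-\tfrac k2.
\end{equation}
This is impossible for even $k$, which proves Theorem~\ref{thm:weight} in this case.

\section{An odd number of colors}\label{sec:odd}

For odd $k$, inequality \eqref{eq:x} says that $x<\frac12$. We show that this forces $N>\lceil k/2\rceil$.

Say that a color $j\ne i$ is a \emph{best partner} of $i$ if $p_{ij}\ge p_{ih}$ for all $h\ne i$.

\begin{claim}\label{cla:partner}
If $k\ge3$ is odd, then some color is a best partner of two different colors.
\end{claim}

\begin{proof}
Choose a best partner $\pi(i)$ of each color $i$. If $\pi$ is not injective, we are done. Otherwise $\pi$ is a permutation of $[k]$ without fixed points. As $k$ is odd, it has a cycle of odd length, and this length is at least $3$. We have $p_{i\,\pi(i)}\le p_{\pi(i)\,\pi(\pi(i))}$ for every $i$, so the value $p_{i\,\pi(i)}$ is constant along the cycle. Thus every color on the cycle is a best partner of both of its neighbors on the cycle.
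\end{proof}

\begin{claim}\label{cla:odd}
If $k$ is odd, then every heavy clustered graph with $x\le\frac12$ satisfies $N>\frac{k+1}2$.
\end{claim}

\begin{proof}
We use induction on $k$. For $k=1$ we have $N=c_1>1$ by Claim~\ref{cla:basic}. Let $k\ge3$. If $p_{gh}\ge1$ for some $g\ne h$, then Claim~\ref{cla:delete} and the induction hypothesis give $N>p_{gh}+\frac{k-1}2\ge\frac{k+1}2$. So assume that $p_{ij}<1$ for all $i\ne j$.

By Claim~\ref{cla:partner} we may number the colors so that $k$ is a best partner of both $1$ and $2$. We will bound the sum of the densities of the colors other than $k$. For $i<k$ put
\[q_i=a_i+b_{ik},\qquad r_i=b_i-b_{ik},\qquad t_i=q_i^2+2a_ix+\sum_{j\ne i,k}p_{ij}b_{ij}.\]
Then $p_{ik}=q_i+a_k$ and $c_i=q_i+r_i+x$, and
\begin{equation}\label{eq:total}
2N=2x+2a_k+\sum_{i<k}(2q_i+r_i).
\end{equation}
Since $d_i=q_i^2+2a_ix+\sum_{j\ne i,k}(2a_i+b_{ij})b_{ij}$ and $(2a_i+b_{ij})+(2a_j+b_{ij})=2p_{ij}$, we also have
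\begin{equation}\label{eq:sum}
\sum_{i<k}d_i=\sum_{i<k}t_i.
\end{equation}

For $3\le i<k$ we use $q_i\le p_{ik}<1$, $2a_ix\le a_i\le q_i$ and $p_{ij}<1$ to get
\begin{equation}\label{eq:ordinary}
t_i\le 2q_i+r_i.
\end{equation}

For $i\in\{1,2\}$ we have $q_i\le p_{ik}$ and, by the choice of the numbering, $p_{ij}\le p_{ik}$ for all $j\neq i$. In particular, $2a_1+2a_2\le2p_{12}\le p_{1k}+p_{2k}$. Therefore
\[t_1+t_2\le p_{1k}(q_1+x+r_1)+p_{2k}(q_2+x+r_2)=p_{1k}c_1+p_{2k}c_2.\]
By Claim~\ref{cla:basic} we have $(1-p_{ik})(c_i-1)\ge0$, that is,
\[p_{ik}c_i\le p_{ik}+c_i-1=(2q_i+r_i)+x+a_k-1.\]
Hence
\begin{equation}\label{eq:special}
t_1+t_2\le(2q_1+r_1)+(2q_2+r_2)+2x+2a_k-2.
\end{equation}

Adding \eqref{eq:special} and the inequalities \eqref{eq:ordinary}, and using \eqref{eq:total} and \eqref{eq:sum}, we obtain
\[k-1<\sum_{i<k}d_i=\sum_{i<k}t_i\le2N-2,\]
so $N>\frac{k+1}2$.
\end{proof}

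For odd $k$, a heavy clustered graph satisfying \eqref{eq:counter} has $x<\frac12$ by \eqref{eq:x}. Claim~\ref{cla:odd} then gives $N>\lceil k/2\rceil$, contrary to \eqref{eq:counter}. This completes the proof of Theorem~\ref{thm:weight}, and with it the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

The two terms in \eqref{eq:f} correspond to the two endpoints in the proof of Claim~\ref{cla:share}. The endpoint $a_i=0$ describes the disjoint two-colored cliques, and the endpoint $b_i=0$ describes the cliques joined to a common independent set. Section~\ref{sec:odd} only serves to round $k/2$ up to an integer, which is not needed for $k\ge8$, because then $\sqrt{2k-1}<k/2$.

For longer paths much less is known. For the path with 4 edges, the asymptotic threshold was found in \cite{AGPR26} for $k\in\{5,6,9\}$, and a conjecture is stated there for the other values of $k$. It would be interesting to know whether an analogue of Claim~\ref{cla:share} settles that problem for large $k$.

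\end{document}
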